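\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\setlist{itemsep=0pt,topsep=2pt,parsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{A Short Proof of the Semi-Degree Condition for Arbitrary $H$-Linked Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a multi-digraph $H$ with $h$ vertices and $q$ arcs. A digraph is \textbf{arbitrary $H$-linked} if it contains an $H$-subdivision for every choice of branch vertices and every choice of path lengths, each at least 4, for which it has enough vertices. Zhou and Yan proved that a large oriented graph $D$ of order $n$ has this property when $\delta^0(D)\geq \frac{3n+3h+3q-5}{8}$, and that $\frac{3n-4}{8}$ is enough when $H$ is a loop. We give a short, self-contained proof. It uses no regularity lemma, no blow-up lemma and no earlier theorem on Hamilton cycles, and one construction serves for both extremal and non-extremal graphs. The proof gives the single bound $\delta^0(D)\geq \frac{3n+3h+3q-10}{8}$, which implies both statements and is best possible for every $h$ and $q$.
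\end{abstract}

\noindent{\small{\bf Keywords:} Oriented graphs; Semi-degree; Arbitrary $H$-linked; Absorption}

\section{Introduction}

Degree conditions for Hamilton cycles go back to Dirac \cite{Dirac}, who showed that minimum degree $n/2$ suffices in a graph of order $n\geq 3$. For a digraph $D$, the corresponding parameter is the \textbf{minimum semi-degree} $\delta^0(D)$, the smallest of all in-degrees and out-degrees, and Ghouila-Houri \cite{GH} showed that $n/2$ again suffices. The threshold is lower for \textbf{oriented graphs}, that is, digraphs with no 2-cycle. Keevash, K\"uhn and Osthus \cite{KKO} proved that it equals $\lceil(3n-4)/8\rceil$ for large $n$, matching a construction of H\"aggkvist \cite{Hag}. Under the same condition, Kelly, K\"uhn and Osthus \cite{Kelly} found cycles of all lengths from 4 to $n$ through any given vertex.

Subdivisions provide a common setting for such results. Let $H$ be a \textbf{multi-digraph} (loops and parallel arcs are allowed) with $h$ vertices and arcs $u_1v_1,\ldots,u_qv_q$. A digraph $D$ of order $n$ is \textbf{arbitrary $H$-linked} if the following holds for every injection $f:V(H)\to V(D)$ and all integers $n_1,\ldots,n_q\geq 4$ with $h+\sum_i(n_i-1)\leq n$: there are paths $P_1,\ldots,P_q$, where $P_i$ goes from $f(u_i)$ to $f(v_i)$ and has $n_i$ arcs, whose interiors are disjoint from each other and from $f(V(H))$. Here $P_i$ is a cycle if $u_i=v_i$. Zhou and Yan \cite{ZY} proved that every large oriented graph with $\delta^0(D)\geq(3n+3h+3q-5)/8$ is arbitrary $H$-linked, and that $(3n-4)/8$ suffices when $H$ is a loop.

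Their proof builds the paths in two different ways. If $D$ is far from H\"aggkvist's construction, it uses the Diregularity Lemma and the Hamiltonicity of robust outexpanders. If $D$ is close to it, the proof relocates vertices, contracts paths, and applies the extremal argument of \cite{KKO}, which rests on the Blow-up Lemma. For robust outexpanders, proofs without regularity are now known: see Lo and Patel \cite{LP} for Hamilton cycles, and DeBiasio \cite{DeB} and Wang, Wei and Yan \cite{WWY} for spanning systems of sufficiently long paths with prescribed ends and lengths. Those results do not cover the extremal case, in which the exact bound is decided.

We prove the following theorem from first principles. It contains both assertions of Zhou and Yan, since a loop has $h=q=1$.

\begin{theorem}\label{main}
For all positive integers $h,q$ there is $n_0=n_0(h,q)$ with the following property. If $H$ is a multi-digraph with $h$ vertices and $q$ arcs, then every oriented graph $D$ of order $n\geq n_0$ with $\delta^0(D)\geq\frac{3n+3h+3q-10}{8}$ is arbitrary $H$-linked.
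\end{theorem}

By Proposition \ref{sharp}, there are no $h,q$ for which 10 can be replaced by 11.

The proof has three phases. First, we sort the vertices into at most two classes as tails, and again as heads, so that the arcs between corresponding classes expand (Lemma \ref{partition}). This is the only place where the structure of an extremal graph is examined. Second, we reserve a few other arcs to correct the sizes of the classes (Lemma \ref{balance}). This is the only place where the exact bound is used. Third, we cut the paths $P_i$ out of one almost spanning path, except that the longest one may have to collect the leftover pieces. An Euler tour puts these pieces in order, and an absorbing path joins them (Lemma \ref{absorb}).

Several ingredients are adapted from earlier work. The count in Lemma \ref{count} and the four-part structure derived from it come from \cite{KKO}. Lemma \ref{balance} condenses the relocation and matching arguments of \cite{KKO,ZY}. Lemma \ref{two} is a case-free form of the argument for paths of length 4 in \cite{ZY} (see also \cite{Kelly}), and the pinching of two branch vertices is from \cite{ZY} as well. Separate partitions for tails and heads, balanced by a system of paths, were used for regular digraphs by Lo, Patel and Y{\i}ld{\i}z \cite{LPY1,LPY2}; compare Gruslys and Letzter \cite{GL}. Absorbing paths and reservoirs are due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and Chang, Cheng, Dai, Ouyang and Wang \cite{CCDOW} applied them to non-extremal oriented graphs. Our absorber is built on alternating paths, like the ladders of \cite{LP}, but it releases a connecting path instead of taking a path in. This is what lets it work in the extremal case too. Obtaining prescribed lengths by cutting up a long cycle appears in \cite{WWY}.

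When $H$ consists of $q$ disjoint arcs, an arbitrary $H$-linked digraph is called \textbf{arbitrary $q$-linked}. Taking $h=2q$ gives the following.

\begin{corollary}
For fixed $q$, every sufficiently large oriented graph $D$ of order $n$ with $\delta^0(D)\geq(3n+9q-10)/8$ is arbitrary $q$-linked. In particular, for large $n$, the condition $\delta^0(D)\geq(3n-1)/8$ guarantees a Hamilton path from any vertex to any other.
\end{corollary}

Section 2 fixes notation and shows that the bound is sharp. Section 3 constructs the two partitions, and Section 4 proves Theorem \ref{main}.

\section{Notation and Counterexamples}

\subsection{Notation}

Paths and cycles are directed, and a path may be a single vertex. An \textbf{$l$-path} has $l$ arcs, and $|P|$ is the number of vertices of $P$. A \textbf{linear forest} is a union of vertex-disjoint paths, and a \textbf{matching} is a set of vertex-disjoint arcs. For vertex sets $X,Y$, which may overlap, $\boldsymbol{a(X,Y)}$ counts the arcs with tail in $X$ and head in $Y$, and $a(X)=a(X,X)$. We write $X\to Y$ if all arcs from $X$ to $Y$ are present, and put $[t]=\{1,\ldots,t\}$.

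Besides Markov's inequality, we use four textbook facts.
\begin{itemize}
\item (K\"onig) In a bipartite graph, a largest matching and a smallest vertex cover have the same size.
\item (R\'edei) Every tournament has a spanning path.
\item (Euler) A connected multi-digraph in which every vertex has equal in-degree and out-degree has a closed walk using each arc exactly once.
\item (Chernoff) A binomial variable with mean $\mu$ differs from $\mu$ by at least $\varepsilon\mu$ with probability at most $2e^{-\varepsilon^2\mu/3}$, for $0<\varepsilon<1$.
\end{itemize}

\subsection{Counterexamples}

The next example uses the pattern of arcs in \cite[Proposition 2.1]{ZY}, a variant of H\"aggkvist's, with different sizes and branch vertices. It is not needed for the proof of Theorem \ref{main}.

\begin{proposition}\label{sharp}
Let $H$ consist of one vertex with $q$ loops and $h-1$ isolated vertices. For every $k\geq h+q$ there is an oriented graph $D$ of order $n=8k+1-h-q$ with $\delta^0(D)=\frac{3n+3h+3q-11}{8}$ that is not arbitrary $H$-linked.
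\end{proposition}

\begin{proof}
Take regular tournaments on sets $D_1,D_3$ of size $2k-1$, a set $D_2$ split into parts $D_2',D_2''$ of size $k$, and a set $D_4$ of size $2k+3-h-q\geq k$. Add the arcs
\[
D_1\to D_2\to D_3\to D_4\to D_1,\qquad D_3\to D_1,\qquad D_2'\to D_2''\to D_4\to D_2'.
\]
The minimum semi-degree is $3k-1$, as required. Map the vertex with the loops into $D_4$ and the other vertices into $D_2$. The $q$ cycles of a spanning subdivision would make $|D_4|-1+q=2k-h+2$ visits to $D_4$ and only $2k-h+1$ visits to $D_2$. But a cycle that leaves $D_4$ must meet $D_2$ before it returns.
\end{proof}

\section{Preliminaries}

\subsection{Short paths}

\begin{lemma}\label{two}
Let $D$ be an oriented graph of order $n$, and let $\delta=\delta^0(D)$. If $X,Y\subseteq V(D)$ and $|X|,|Y|>n-2\delta$, then there is a 2-path from $X$ to $Y$.
\end{lemma}

\begin{proof}
Suppose not. Let $X'$ be the set of vertices of $X$ with an in-neighbour in $X$. Every vertex has at least $2\delta>n-|X|$ neighbours, so $X$ spans an arc and $X'\neq\emptyset$. A vertex of $X'$ has no out-neighbour in $Y$, so all its out-neighbours in $X\cup Y$ lie in $X'\setminus Y$. Choose $x$ of minimum out-degree in $D[X'\setminus Y]$, or any $x\in X'$ if $X'\subseteq Y$. Then $x$ has at most $|X\setminus Y|/2$ out-neighbours in $X\cup Y$. Symmetrically, some $y\in Y$ has at most $|Y\setminus X|/2$ in-neighbours in $X\cup Y$. No out-neighbour of $x$ is an in-neighbour of $y$, and therefore
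\[
n\geq |X\cup Y|+2\delta-\frac{|X\setminus Y|+|Y\setminus X|}{2}=2\delta+\frac{|X|+|Y|}{2}>n.\qedhere
\]
\end{proof}

\subsection{Partitioning tools}

Both the coefficient $3/8$ and the additive term in Theorem \ref{main} come from the following count.

\begin{lemma}\label{count}
Let $D$ be an oriented graph of order $n$, let $S,T\subseteq V(D)$, and put $\delta=\delta^0(D)$, $a=a(S,T)$ and
\[
D_1=S\setminus T,\qquad D_2=V(D)\setminus(S\cup T),\qquad D_3=T\setminus S,\qquad D_4=S\cap T.
\]
Each of the following inequalities holds whenever its denominators are nonzero:
\begin{align}
\delta&\leq (|D_i|-1)/2+|D_2|+a/|D_i|\qquad (i=1,3),\label{c1}\\
2\delta&\leq n-|D_4|+2a/|D_4|,\label{c2}\\
8\delta&\leq 6n-3(|S|+|T|)-2+8a/\min\{|D_1|,|D_3|,|D_4|\}.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{c1}), average the out-degrees over $D_1$ and the in-degrees over $D_3$. For (\ref{c2}), average the total degrees over $D_4$. Adding these three inequalities and doubling gives (\ref{c3}), because $|D_1|+2|D_2|+|D_3|=2n-|S|-|T|$.
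\end{proof}

\begin{definition}
Let $(L_c)_{c\in[t]}$ and $(R_c)_{c\in[t]}$ be two partitions of $V(D)$. An ordered pair $(x,y)$ of vertices, or an arc $xy$, is \textbf{good} if $x\in L_c$ and $y\in R_c$ for the same $c$. A path is \textbf{good} if all its arcs are. An \textbf{$l$-link} from $x$ to $y$ is an $l$-path from $x$ to $y$ (a cycle if $x=y$) in which every arc is good, except that for $l\leq 5$ the first and last arcs need not be.
\end{definition}

From now on we consider a sequence of oriented graphs $D$ whose order $n$ tends to infinity. Asymptotic notation refers to this sequence, constants do not depend on $n$, and assertions are made for large $n$.

\begin{lemma}[Partition lemma]\label{partition}
Suppose that $\delta^0(D)\geq 3n/8-o(n)$. After passing to a subsequence, there are constants $t\in\{1,2\}$ and $\nu>0$, and partitions $(L_c)_{c\in[t]}$ and $(R_c)_{c\in[t]}$ of $V(D)$, with the following properties.
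\begin{itemize}[leftmargin=3em]
\item[$(A1)$] $|L_c\cap R_{c'}|=n/t^2+o(n)$ for all $c,c'\in[t]$.
\item[$(A2)$] If $X\subseteq L_c$, $Y\subseteq R_c$ and $|X|+|Y|\geq(1/t-\nu)n$, then $a(X,Y)\geq\nu|X||Y|$.
\item[$(A3)$] For all $x,y\in V(D)$, all $4\leq l\leq 11$ and every set $X$ of at most $\nu n$ vertices, there is an $l$-link from $x$ to $y$ whose interior avoids $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\delta=\delta^0(D)$. Note that $(A2)$ and $(A3)$ remain true if $\nu$ is decreased.

\medskip
\textbf{Case 1 (non-extremal).} \emph{For some constant $0<\nu\leq 1/100$, property $(A2)$ holds with $t=1$ along a subsequence.}

All arcs are good, and only $(A3)$ needs proof. Greedily take an $(l-4)$-path from $x$ to some vertex $x'$, choosing each new vertex outside $X\cup\{y\}$. Deleting this path and $X\cup\{y\}$ leaves an oriented graph of minimum semi-degree greater than $n/3$. It contains more than $n/3$ out-neighbours of $x'$ and more than $n/3$ in-neighbours of $y$. Lemma \ref{two} joins these two sets by a 2-path, which completes the link.

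\medskip
\textbf{Case 2 (extremal).} \emph{There is no such constant.}

Then there are nonempty sets $S,T$ with $|S|+|T|\geq n-o(n)$ and $a(S,T)=o(|S||T|)$. Define $D_1,\ldots,D_4$ as in Lemma \ref{count}, with indices modulo 4.

Some vertex has only $o(n)$ out-neighbours in $T$, so $|T|\leq 5n/8+o(n)$. Symmetrically the same bound holds for $S$, and hence $|S|,|T|\geq 3n/8-o(n)$. By (\ref{c2}) we have $|D_4|\leq n/4+o(n)$, so $|D_1|,|D_3|\geq n/8-o(n)$. Now (\ref{c1}) gives $|D_2|\geq\delta-|S|/2-o(n)\geq n/16-o(n)$, while $|D_4|-|D_2|=|S|+|T|-n\geq-o(n)$. Thus all terms involving $a$ in Lemma \ref{count} are $o(n)$, and (\ref{c3}) reads
\[
3n-o(n)\leq 8\delta\leq 3n-3(|D_4|-|D_2|)+o(n)\leq 3n+o(n).
\]
So $\delta=3n/8+o(n)$ and $|D_2|=|D_4|+o(n)$, and the three inequalities that were added to obtain (\ref{c3}) are tight up to $o(n)$. This gives $|D_i|=n/4+o(n)$ for all $i$. Moreover,
\begin{equation}\label{structure}
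a(D_i,D_{i+1})=\frac{n^2}{16}+o(n^2)\quad(i\in[4]),\qquad a(D_i)=\frac{n^2}{32}+o(n^2)\quad(i=1,3).
\end{equation}
Indeed, tightness in (\ref{c1}) gives the values of $a(D_1)$, $a(D_1,D_2)$, $a(D_3)$ and $a(D_2,D_3)$. Tightness in (\ref{c2}) says that all but $o(n^2)$ pairs with exactly one vertex in $D_4$ are adjacent. This gives the other two values, since $a(D_1,D_4)+a(D_4,D_3)\leq a(S,T)=o(n^2)$.

Let $t=2$ and $\nu=1/100$, and start with
\[
L_1=D_4\cup D_1=S,\quad R_1=D_1\cup D_2,\quad L_2=D_2\cup D_3,\quad R_2=D_3\cup D_4=T.
\]
All arcs counted in (\ref{structure}) are good, so only $o(n)$ vertices have fewer than $\delta/2$ good out-arcs or fewer than $\delta/2$ good in-arcs. Simultaneously move each vertex of the first kind to the other $L$-class and each vertex of the second kind to the other $R$-class, and delete the moved vertices from the sets $D_i$. Now every vertex has at least $3n/16-o(n)$ good out-arcs and at least $3n/16-o(n)$ good in-arcs. We still have $a(L_1,R_2)=o(n^2)$ and (\ref{structure}), the arcs counted there are still good, and $(A1)$ holds.

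To prove $(A2)$, suppose first that $|Y|\geq n/3$. Then each vertex of $X$ has at least $3n/16-|R_c\setminus Y|-o(n)\geq n/48-o(n)>\nu n$ out-neighbours in $Y$. The case $|X|\geq n/3$ is symmetric. Otherwise $|X|,|Y|\geq n/7$, and we use $a(L_1,R_2)=o(n^2)$. If $c=1$, the vertices of $X$ have on average at least $\delta-|R_1\setminus Y|-o(n)\geq n/56-o(n)>\nu n$ out-neighbours in $Y$. If $c=2$, the same count applies to the in-neighbours in $X$ of the vertices of $Y$.

To prove $(A3)$, we first find $i$ and $1\leq d\leq l-2$ such that $x$ sends at least $n/25$ arcs to $D_i$ and $y$ receives at least $n/25$ arcs from $D_{i+d}$, all of them good if $l\geq 6$. For $l\geq 6$ this follows by pigeonhole, with $d\in[4]$. For $l\in\{4,5\}$, note that $(3/8-1/4)/3>1/25$. So at least two parts $D_j,D_{j'}$ are suitable for $x$, and at least two are suitable for $y$. The set $\{j+1,j+2,j'+1,j'+2\}$ has at least three residues modulo 4, so we can take $d\in[2]$.

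Hence there are sets $Y_j\subseteq D_{i+j}\setminus(X\cup\{x,y\})$, for $0\leq j\leq d$, each of size at least $n/50$, such that $\{x\}\to Y_0$ and $Y_d\to\{y\}$, by good arcs if $l\geq 6$. One of $Y_0,Y_1$ lies in $D_1$ or $D_3$. Pick $l-1-d$ vertices from that set and one from every other $Y_j$, independently and uniformly at random. By (\ref{structure}), with probability $1-o(1)$ these $l-1$ vertices are distinct, those picked from the same set span a tournament, and those from $Y_j$ send arcs to all those from $Y_{j+1}$. A spanning path of the tournament now completes the link.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that the theorem fails for some $h,q$. Take a sequence of counterexamples with $n\to\infty$, each consisting of $H$, $D$, an injection $f$ and lengths $n_1\geq\cdots\geq n_q$ that cannot be realized. Apply Lemma \ref{partition}, and decrease $\nu$ so that $\nu\leq 1/(100q)$. Identify each vertex of $H$ with its image under $f$, and let $V=V(D)\setminus V(H)$.

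\subsection{Balancing, absorbing and covering}

We turn the longest path into a cycle by pinching its ends. Let $D^*$ be the digraph obtained from $D[V]$ by adding a vertex $z$ that has the out-neighbours of $u_1$ and the in-neighbours of $v_1$ in $V$; it may have 2-cycles. A cycle through $z$ in $D^*$ gives a path of the same length from $u_1$ to $v_1$ in $D$, with interior in $V$. Give $z$ the $L$-class of $u_1$ and the $R$-class of $v_1$, and denote the resulting partitions of $V(D^*)$ by $(L_c^*)$ and $(R_c^*)$.

The \textbf{weight} of a set $X\subseteq V(D^*)$ is $w(X)=|X\cap L_1^*|-|X\cap R_1^*|$. If $t=1$, all weights are zero. For a path $Q$ from $x$ to $y$ in $D^*$, pairing the tail of each arc with its head gives
\begin{equation}\label{weight}
w(V(Q))=\mathbf 1_{y\in L_1^*}-\mathbf 1_{x\in R_1^*}+a_Q(L_1^*,R_2^*)-a_Q(L_2^*,R_1^*),
\end{equation}
where $a_Q$ counts arcs of $Q$ and the last two terms are absent if $t=1$. In particular, a good path has weight $-1$, $0$ or $1$.

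\begin{lemma}[Balancing lemma]\label{balance}
Let $t=2$, $c\in[2]$ and $r=|L_c^*|-|R_c^*|+q-1$. Then $D^*$ contains a linear forest $F_c$ with $\max\{r,0\}$ arcs, all directed from $L_c^*$ to $R_{3-c}^*$.
\end{lemma}

\begin{proof}
By symmetry let $c=1$, and assume $r\geq 1$. By $(A1)$, $r=o(n)$. Let $S$ be the set of vertices of $L_1^*$ with at most $2r$ out-neighbours in $R_2^*$, and let $T$ be the set of vertices of $R_2^*$ with at most $2r$ in-neighbours in $L_1^*$. Put $k=|L_1^*\setminus S|+|R_2^*\setminus T|$, and take a maximal matching $M$ of arcs from $S$ to $T$, say with $m$ arcs.

Suppose that $k+m\geq r$. Select $r$ objects in total from $M$, $L_1^*\setminus S$ and $R_2^*\setminus T$. Greedily give each selected vertex of $L_1^*\setminus S$ an out-neighbour in $R_2^*$, and each selected vertex of $R_2^*\setminus T$ an in-neighbour in $L_1^*$, so that these neighbours are distinct and lie in no selected object. This is possible because at most $2r$ vertices are involved altogether. We obtain $r$ arcs with distinct tails and distinct heads. They contain no cycle, since each arc outside $M$ has an end that lies on no other arc. So they form the required forest.

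Suppose instead that $k+m\leq r-1$. Since $|R_1^*|+|R_2^*|=n-h+1$,
\[
|S|+|T|=(n-h+1)+(r-q+1)-k\geq n-h-q+3+m.
\]
Every arc from $S$ to $T$ meets one of the $2m$ vertices of $M$, so there are at most $8rm$ such arcs. Regard $S$ and $T$ as subsets of $V(D)$, replacing $z$ by $u_1$ in $S$ and by $v_1$ in $T$ where it occurs. This adds at most the arc $u_1v_1$, so $a(S,T)\leq 8rm+1$. As $k=o(n)$, each of $S\setminus T$, $T\setminus S$ and $S\cap T$ has size $n/4+o(n)$ by $(A1)$. Hence (\ref{c3}) gives
\[
8\delta^0(D)\leq 3n+3h+3q-11-3m+(m+1)\cdot o(1)<3n+3h+3q-10,
\]
a contradiction.
\end{proof}

Fix such forests $F_1,F_2$ without isolated vertices, or let both be empty if $t=1$. They need not be disjoint, as only one of them will be used. Put $V_0=V\setminus V(F_1\cup F_2)$, so that $|V_0|=n-o(n)$.

\begin{lemma}[Absorbing lemma]\label{absorb}
There are a constant $\beta>0$ and a good path $P$ in $D[V_0]$, with $|P|\leq\nu n/4$, such that the following holds. Given any list of at most $\beta n$ good pairs of vertices of $D$, the set $V(P)$ can be partitioned into a path with the same first and last vertices as $P$ and, for each pair $(x,y)$ on the list, a path from an out-neighbour of $x$ to an in-neighbour of $y$.
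\end{lemma}

\begin{proof}
Fix an even integer $k\geq 1/\nu$. A tuple $(x_1,y_1,\ldots,x_k,y_k)$ of distinct vertices of $V_0$ \textbf{serves} $(x,y)$ if every $x_iy_i$ is a good arc and
\[
xy_1,\quad x_1y_2,\quad x_2y_3,\quad\ldots,\quad x_{k-1}y_k,\quad x_ky
\]
are arcs. We first show that each pair $(x,y)\in L_c\times R_c$ is served by at least $\alpha n^{2k}$ tuples, where $\alpha=(\nu^2/3)^{2k}$.

For nonempty $X\subseteq L_c$, let $\Phi^+(X)$ be the set of vertices of $R_c$ with at least $\nu|X|$ in-neighbours in $X$. Applying $(A2)$ to $X$ and $R_c\setminus\Phi^+(X)$ shows that either $\Phi^+(X)=R_c$ or $|\Phi^+(X)|\geq|X|+\nu n/2$. For nonempty $Y\subseteq R_c$, define $\Phi^-(Y)\subseteq L_c$ symmetrically; it has the analogous property. Put $X_0=\{x\}$, $Y_i=\Phi^+(X_{i-1})$ and $X_i=\Phi^-(Y_i)$. The sizes of $X_0,Y_1,X_1,Y_2,\ldots$ grow by at least $\nu n/2$ at each step until a whole class is reached. All later sets are whole classes too, since every class has size $n/t+o(n)$. Hence $Y_{k+1}=R_c$ contains $y$. Working backwards from $y$, choose $x_k\in X_k$, $y_k\in Y_k$, \ldots, $x_1\in X_1$, $y_1\in Y_1$, each joined to the previous choice by the required arc. At each step there are at least $\nu\cdot\nu n/2-o(n)$ new vertices of $V_0$ to choose from, and $xy_1$ is automatically an arc. This gives the required number of tuples.

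Let $\gamma=\alpha/(32k^2)$, and sample $\lfloor\gamma n\rfloor$ tuples independently and uniformly from $V(D)^{2k}$. By Chernoff's bound, with probability $1-o(1)$ every good pair is served by at least $\alpha\gamma n/2$ of them. Two samples share a vertex with probability at most $4k^2/n$. So, with probability at least $1/2$, at most $8k^2\gamma^2n=\alpha\gamma n/4$ samples meet another sample. Fix an outcome with both properties, and delete the samples that meet another sample or serve no good pair. The remaining tuples are disjoint, and each good pair is served by at least $\beta n$ of them, where $\beta=\alpha\gamma/4$.

Using $(A3)$, join all their arcs $x_iy_i$ by 6-links into one good path $P$ in $D[V_0]$, going through the tuples one at a time and through each tuple in the order $i=1,\ldots,k$. This uses at most $7k\gamma n\leq\nu n/4$ vertices.

Given a list, assign to its pairs distinct tuples that serve them. For the tuple assigned to $(x,y)$, let $J_i$ be the subpath of $P$ from $y_i$ to $x_{i+1}$. Since $k$ is even, the vertices of the segment $x_1J_1J_2\cdots J_{k-1}y_k$ of $P$ split into the two paths
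\[
x_1J_2J_4\cdots J_{k-2}\,y_k\qquad\text{and}\qquad J_1J_3\cdots J_{k-1}.
\]
The first replaces the segment in $P$. The second goes from the out-neighbour $y_1$ of $x$ to the in-neighbour $x_k$ of $y$. Different tuples have disjoint segments, so this can be done for all pairs at once.
\end{proof}

The last lemma combines K\"onig's theorem with the standard device of removing short cycles by random sparsification.

\begin{lemma}[Covering lemma]\label{cover}
If $W\subseteq V$, $|W|\geq(1-\nu/2)n$ and $w(W)=o(n)$, then $W$ can be partitioned into $o(n)$ good paths.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and consider sets $S,T\subseteq W$ with $|S|+|T|\geq|W|+2\varepsilon n$. For some $c$, the sets $X=S\cap L_c$ and $Y=T\cap R_c$ satisfy
\[
|X|+|Y|\geq|W\cap L_c|+\varepsilon n\geq(1/t-\nu)n.
\]
Since $|W\cap R_c|=|W\cap L_c|+o(n)$, both have size at least $\varepsilon n-o(n)$. By $(A2)$, at least $\nu\varepsilon^2n^2/2$ good arcs go from $S$ to $T$.

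Keep each good arc of $D[W]$ independently with probability $(\log n)/n$. The probability that some such pair $S,T$ has no kept arc from $S$ to $T$ is at most $4^n\exp(-\nu\varepsilon^2n\log n/2)=o(1)$. The expected number of kept cycles of length at most $1/\varepsilon$ is at most $\sum_{j\leq 1/\varepsilon}(\log n)^j=o(n)$. Fix an outcome in which every such pair keeps an arc and there are at most $\varepsilon n$ such cycles.

View the kept arcs as a bipartite graph between two copies of $W$. The complement of a vertex cover is a pair $S,T$ with no kept arc, so every cover has more than $|W|-2\varepsilon n$ vertices. By K\"onig's theorem, there are more than $|W|-2\varepsilon n$ kept arcs with distinct tails and distinct heads. They partition $W$ into at most $2\varepsilon n$ paths, at most $\varepsilon n$ cycles of length at most $1/\varepsilon$, and at most $\varepsilon n$ longer cycles. Deleting one arc from each cycle leaves at most $4\varepsilon n$ good paths. As $\varepsilon$ was arbitrary, the lemma follows.
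\end{proof}

\subsection{Constructing the subdivision}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: an almost spanning path.} Take $P$ and $\beta$ from Lemma \ref{absorb}, and let $V'=V_0\setminus V(P)$. By $(A1)$ and (\ref{weight}), $w(V')=o(n)$. For all $x,y\in V(D)$ and $4\leq l\leq 11$, repeated use of $(A3)$ gives $\lfloor\nu n/20\rfloor$ $l$-links from $x$ to $y$ with disjoint interiors in $V'$.

Form $U$ by taking each vertex of $V'$ independently with probability $\rho=\min\{\beta,\nu\}/10$. For fixed $x,y,l$, these interiors lie in $U$ independently, each with probability at least $\rho^{10}$. So by Chernoff's bound we can fix $U$ such that
\begin{itemize}[leftmargin=3em]
\item[$(B1)$] for all $x,y,l$ as above, there are $\Omega(n)$ $l$-links from $x$ to $y$ with disjoint interiors in $U$;
\item[$(B2)$] $|U\cap L_c\cap R_{c'}|=\rho|V'\cap L_c\cap R_{c'}|+o(n)=\Omega(n)$ for all $c,c'\in[t]$.
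\end{itemize}
Steps 1 and 2 use only $o(n)$ vertices of $U$, so links and vertices of each of these kinds always remain available.

By $(B2)$, the set $W=V'\setminus U$ satisfies the hypotheses of Lemma \ref{cover}. Partition it into $o(n)$ good paths, and join them by 6-links through $U$ into one good path $Z$. Then $|Z|\geq(1-\nu/2)n$.

\medskip
\textbf{Step 2: cutting off the paths.} As long as enough of $Z$ remains, we can build any $P_i$ as follows. If $n_i\leq 11$, take an $n_i$-link from $u_i$ to $v_i$ through $U$. Otherwise cut the first $n_i-11$ vertices off $Z$, and join $u_i$ to this segment, and the segment to $v_i$, by 6-links through $U$. In both cases $P_i$ has length $n_i$ and its interior is a good path.

If $n_1\leq\nu n/2$, then $\sum_in_i\leq n/2\leq|Z|$ and this builds all $q$ paths, a contradiction. So $n_1>\nu n/2$. Let $s=n-h-\sum_i(n_i-1)$ be the number of vertices that the subdivision must miss. Then
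\[
s+\sum_{i\geq 2}(n_i-1)=n-h-n_1+1\leq|Z|.
\]
Build $P_2,\ldots,P_q$ as above. If $s\geq 1$, also discard the next $s-1$ vertices of $Z$ and one unused vertex of $U$, chosen so that the discarded set has weight zero. This is possible by (\ref{weight}) and $(B2)$.

\medskip
\textbf{Step 3: the longest path.} Let $X$ consist of $z$ and all vertices of $V$ that are neither discarded nor on $P_2,\ldots,P_q$. Then $|X|=n_1$, and it remains to find a cycle of $D^*$ with vertex set $X$. Note that $X$ contains $V(P)$ and $V(F_1\cup F_2)$.

Interchanging the indices 1 and 2 reverses the sign of $w$, so we may assume $w(X)\geq 0$. The set $X$ arises from $V(D^*)$ by removing $q-1$ good paths and a set of weight zero. Hence
\[
0\leq w(X)\leq|L_1^*|-|R_1^*|+q-1,
\]
and by Lemma \ref{balance} we can select exactly $w(X)$ arcs of $F_1$ (none if $t=1$). Partition $X$ into the following paths, which we call \textbf{pieces}: the path $P$, the rest of $Z$ if it is nonempty, the paths formed by the selected arcs, and single vertices. There are at most $|U|+o(n)\leq\beta n$ pieces. The selected arcs go from $L_1^*$ to $R_2^*$, and all other arcs of the pieces are good. Summing (\ref{weight}) over the pieces therefore shows that the number of pieces ending in $L_1^*$ equals the number starting in $R_1^*$.

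Form a multi-digraph on $[t]$ with an arc from $c$ to $c'$ for each piece that starts in $R_c^*$ and ends in $L_{c'}^*$. Vertex 1, and hence every vertex, has equal in-degree and out-degree. The multi-digraph is connected, since for $t=2$ some unused vertex of $U\cap R_1\cap L_2$ is a piece. An Euler tour thus orders the pieces cyclically so that the last vertex of each piece and the first vertex of the next form a good pair. Here $z$ is read as $u_1$ in the first position of a pair and as $v_1$ in the second.

Apply Lemma \ref{absorb} to these pairs. It splits $V(P)$ into a path that takes the place of the piece $P$ and one path for each gap between consecutive pieces. The result is a cycle of $D^*$ with vertex set $X$, which gives $P_1$. So all the prescribed lengths are realized, and this contradiction proves the theorem.
\end{proof}

\end{document}
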